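\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\XN}{\mathrm{X}}

\begin{document}
\title{Overloaded MISO Broadcast and X Networks under Partial CSIT: Trading Users for Channel Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum degrees of freedom (DoF) of a network with $M$ transmit antennas and $K$ single antenna receivers, when the channel state information at the transmitters (CSIT) has error variance of order $P^{-\beta}$ at SNR $P$. The antennas either cooperate (MISO broadcast channel) or do not (X network). Under finite precision CSIT, i.e., $\beta=0$, both networks have one DoF, and the broadcast channel with $K=M$ has $1+(M-1)\beta$. We show that with more users than antennas the governing parameter is $\beta\log_M K$. For all $K\ge M$, the DoF of both networks exceed one by $(M-1)\min(1,\beta\log_MK)$ to within a factor of $9$. For every $\beta>0$, all $M$ DoF are recovered as $K$ grows, even without cooperation. We find the exact order of the remaining loss, and its leading constant when $1/\beta$ is an integer. For $K\le (M-1)^2$ we find the DoF of the X network exactly. The converse extends the Aligned Image Sets argument. Achievability uses nested interference alignment, which reuses one channel estimate at many power levels.
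\end{abstract}

\section{Introduction}
The high SNR capacity of a wireless network depends sharply on what the transmitters know about the channel. Take $M$ transmit antennas and $K$ single antenna receivers. With perfect CSIT, cooperating antennas obtain $\min(M,K)$ DoF by zero forcing, and separate antennas obtain $MK/(M+K-1)$ DoF by interference alignment \cite{CJX}. With finite precision CSIT both values fall to one. This was conjectured in \cite{LSW} and proved in \cite{AIS} by the Aligned Image Sets (AIS) argument. The same argument shows that the symmetric interference channel gains nothing from alignment under finite precision CSIT, at any interference strength \cite{KIC} and with any numbers of antennas \cite{KMIMO}. The natural next question is how quickly the gains return as the precision improves.

The standard model for this question lets the estimation error have variance of order $P^{-\beta}$, $0\le\beta\le1$. The standard scheme is signal space partitioning \cite{YJ}. It runs a perfect CSIT scheme in the lowest $\beta$ power levels and a finite precision scheme above them, and so interpolates linearly between the two extremes. This is optimal for the broadcast channel (BC) with $K=M$ \cite{AIS,DYJ}, and for an overloaded BC in which only $M$ of the users supply estimates \cite{PJC}. It can be improved when the nodes have unequal numbers of antennas \cite{YJ}. When $K>M$ identical users all supply estimates, the best value known to us for the BC is $1+(M-1)\beta$, against the AIS bound $\min(M,1+(K-1)\beta)$. For the X network we know of no matching converse at any $0<\beta<1$.

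In this paper we show that linear interpolation can be far from optimal, and we find the law that replaces it. Each factor of roughly $M$ in the number of users lets the transmitters use the same estimates over another $\beta$ power levels. In particular, the collapse at $\beta=0$ is singular: for every $\beta>0$ the DoF tend to $M$ as $K\to\infty$. Here $K$ is held fixed while $P\to\infty$, so the gain does not come from selecting users with favorable channels.

Our scheme combines three known ideas: the repetition pattern of blind interference alignment \cite{GWJ}, the matching of channel states in ergodic alignment \cite{NGJV}, and transmission in phases as in \cite{MAT}. The new step makes each aligned signal decodable by a prescribed subgroup of receivers, so that the construction can be repeated underneath it. The converse starts from the alignment probability estimate of \cite{AIS}. Whereas \cite{KMIMO} bounds a difference of two entropies, we bound a single entropy from below at a resolution chosen separately for each codeword, in the spirit of the projection theorems of \cite{FH}.

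{\it Notation:} We write $[n]=\{1,\dots,n\}$ and $(x)^+=\max(x,0)$. Logarithms are to base $2$ unless marked, and $\lambda=\log\sqrt P$. The floor $\lfloor\cdot\rfloor$ is the usual one and acts entrywise. Norms are the maximum norm and the operator norm it induces.

\section{Definitions}
\begin{definition}[Bounded Density Vectors]
A random row vector in $\mathbb R^M$ has bounded density if its entries are at most $\Delta$ in magnitude and it has a joint density bounded by $f_{\max}$. The constants $\Delta,f_{\max}$ are fixed throughout.
\end{definition}

\begin{definition}[Power Levels]
A profile is a sequence $y=(y(t))_{t\in[T]}$ of nonnegative numbers, possibly random. We put $\langle y\rangle=\frac1T\sum_t\E\,y(t)$. For a signal $U(t)$ and a depth $x\ge0$, its top $x$ power levels are
\[
U^x(t)=\big\lfloor 2^{\lceil\lambda x\rceil}U(t)\big\rfloor ,
\]
and $U^y=(U^{y(t)}(t))_{t\in[T]}$. Note that $U^x(t)$ determines $U^{x'}(t)$ for $x'\le x$.
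\end{definition}

\begin{definition}
For $r\ge1$ let
\[
\psi(r)=\frac{Mr}{r+M-1}.
\]
Thus $\psi(K)$ is the DoF of the X network under perfect CSIT.
\end{definition}

\section{System Model}
All variables are real, $M,K\ge2$, and $0<\beta\le1$.

\subsection{The Channel}
In time slot $t$ the antennas send the column vector $X(t)\in\mathbb R^M$, and receiver $k\in[K]$ observes
\begin{equation}
Y_k(t)=\sqrt P\,G_k(t)X(t)+Z_k(t),\qquad G_k(t)=\hat G_k(t)+\sqrt{P^{-\beta}}\,\tilde G_k(t).
\end{equation}
The noise is i.i.d.\ standard Gaussian. The estimates $\hat G_k(t)$ and errors $\tilde G_k(t)$ are mutually independent bounded density vectors, whose laws do not depend on $t$ or $P$. The receivers know all of them; we denote this collection by $\mathcal G$. The transmitters know only the estimates. Our schemes use the estimates causally, and our converse allows them to be known in advance. Every codeword satisfies $\sum_{t\le T}X_m(t)^2\le T$ for each $m\in[M]$.

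In the BC, one encoder controls all antennas and has a message $W_k$ for each receiver. In the X network, antenna $m$ is a separate transmitter with a message $W_{km}$ for each receiver, and we put $W_k=(W_{km})_{m\in[M]}$. Messages are independent and uniform, and $W=(W_1,\dots,W_K)$.

\subsection{DoF}
Let $C_\Sigma(P)$ be the sum capacity. The sum DoF value is $\limsup_{P\to\infty}C_\Sigma(P)/\lambda$, denoted by $D_\BC$ or $D_\XN$. All our lower bounds also hold for the $\liminf$. Clearly $D_\XN\le D_\BC\le M$.

\section{Main Results}
\begin{theorem}\label{thm:uniform}
Let $K\ge M$ and $\beta^*=\min(1,\beta\log_MK)$. Then
\begin{equation}
1+\tfrac19(M-1)\beta^*\ \le\ D_\XN\ \le\ D_\BC\ \le\ 1+(M-1)\beta^* .
\end{equation}
\end{theorem}

The next theorem sharpens this in three regimes.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] {\bf Many users.} Fix $M$ and $0<\beta<1$. Let $L=\lceil1/\beta\rceil$ and $\theta=1-(L-1)\beta>0$. As $K\to\infty$,
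\begin{align}
L\theta-o(1)&\le\frac{M-D_\XN}{M(M-1)}\,K^{1/L}\le1+o(1),\label{eq:aX}\\
(L-1)\theta-o(1)&\le\frac{M-D_\BC}{M(M-1)}\Big(\frac KM\Big)^{1/(L-1)}\le1-\beta+o(1).\label{eq:aBC}
\end{align}
\item[(b)] {\bf Many antennas.} Fix $\beta$ and a non-integer $\kappa>1$, and let $K=\lceil M^\kappa\rceil$. As $M\to\infty$, both $D_\XN/M$ and $D_\BC/M$ tend to $\min(1,\lfloor\kappa\rfloor\beta)$.
\item[(c)] {\bf Few users.} If $K\le(M-1)^2$ or $K=2$, and in particular if $K\le M$, then
\begin{equation}
D_\XN=1-\beta+\beta\,\frac{MK}{M+K-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $1/\beta$ is an integer, the two sides of \eqref{eq:aX} agree, and so do those of \eqref{eq:aBC}. The latter also agree for all $\beta\ge1/2$. For integer $1/\beta$, \eqref{eq:aX} reads
\[
D_\XN=\frac{MK^\beta}{M+K^\beta-1}+o(K^{-\beta}).
\]
To this order, $K$ users with partial CSIT are worth $K^\beta$ users with perfect CSIT.
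\end{remark}

\begin{remark}
By (a), the ratio of the DoF to the value given by signal space partitioning tends to $M/(1+(M-1)\beta)$ as $K\to\infty$. This is close to $M$ for small $\beta$.
\end{remark}

\section{Proof of Theorems \ref{thm:uniform} and \ref{thm:sharp}: Converse}

\subsection{Key Lemma}
The lemma says that a receiver has an effective noise floor $r(t)$ in each slot. It resolves the inputs above the floor, and the levels below the floor are completely filled.

\begin{lemma}\label{lem:key}
Let $(A(t),C(t))_{t\in[T]}$ be a random sequence in $\mathbb R\times\mathbb R^M$ with finitely many values. Suppose any two values of $C(t)$ are at distance at most $2^{r_0}$, for an integer $r_0\ge0$. Let
\[
Y(t)=A(t)+\tilde G(t)C(t)+Z(t),
\]
where the bounded density vectors $\tilde G(t)$ and the standard Gaussians $Z(t)$ are independent of each other and of $(A,C)$. Then there is a function $r\in\{0,\dots,r_0\}^T$ of $(A,C)$ such that
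\begin{equation}
I(A,C;Y\mid\tilde G)\ge H\big(\lfloor2^{-r}A\rfloor,\lfloor2^{-r}C\rfloor\,\big|\,r\big)+\sum_t\E\,r(t)-cT\log(r_0+2).
\end{equation}
The scaling by $2^{-r(t)}$ is done slot by slot, and $c$ depends only on $M,\Delta,f_{\max}$.
\end{lemma}
The proof is in Appendix \ref{app:key}.

\subsection{Deterministic Model}
Fix a large $P$. Take a code whose sum rate is within one bit of $C_\Sigma(P)$ and whose error probability is at most $1/\lambda$.

Let $\Gamma(t)$ be the largest of $2$, the numbers $1/|\hat G_{km}(t)|$, and the norms of the inverses of all matrices formed by $M$ of the rows $\hat G_k(t)$. By bounded density, an entry or an $M\times M$ minor is smaller than $\epsilon$ in magnitude with probability at most a constant times a power of $\epsilon$. Hence $\E\log\Gamma(t)<\infty$. By Markov's inequality we may fix a realization of the estimates for which the error probability is at most $3/\lambda$ and $\sum_t\log\Gamma(t)=O(T)$. Now $X$ is a function of $W$. Put $\hat Y_k(t)=\hat G_k(t)X(t)$.

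For each $k$, apply Lemma \ref{lem:key} conditionally on each value of $(W_k,X^0)$, with
\[
A=\sqrt P\,\hat Y_k,\qquad C=\sqrt{P^{1-\beta}}X,\qquad r_0=\lceil(1-\beta)\lambda\rceil .
\]
Here $X^0=\lfloor X\rfloor$, so the distance condition holds. Call the resulting floors $r_k(t)$, and define
\begin{equation}
b_k(t)=\Big(1-\beta-\frac{r_k(t)}{\lambda}\Big)^+,\qquad s_k(t)=b_k(t)+\beta,\qquad
\mathcal V_k=\big(W_k,\ X^{b_k},\ \hat Y_k^{s_k}\big).
\end{equation}
Thus $\mathcal V_k$ contains all inputs down to depth $b_k$, and one known combination of them over a further $\beta$ levels. The numbers $0$, $b_k(t)$ and $s_k(t)$, $k\in[K]$, are the \emph{breakpoints} of slot $t$.

Let $\Theta$ consist of $X^0$, all the floors, and the residues modulo $\lceil c_1\Gamma(t)\rceil$ of the integers $X_m^x(t)$ and $\hat Y_k^x(t)$ at every breakpoint $x$ of every slot. The power constraint gives $H(X^0)=O(T)$, so $H(\Theta)=O(T\log\lambda)$. An integer known to within an error $O(\Gamma(t))$ is determined by its residue if the constant $c_1$ is large enough. So, given $\Theta$, the following hold at every breakpoint $x$.
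\begin{enumerate}
\item[(F1)] $X^x(t)$ determines $\hat Y_k^x(t)$.
\item[(F2)] Any $M$ of the integers $\hat Y_k^x(t)$, $k\in[K]$, determine $X^x(t)$.
\item[(F3)] $\hat Y_k^x(t)$ and any $M-1$ entries of $X^x(t)$ determine the remaining entry.
\end{enumerate}
In the rest of this section, entropies and mutual informations are divided by $T\lambda$. We write $a\lesssim b$ for $a\le b+O(\lambda^{-1}\log\lambda)$. In particular $H(\Theta)\lesssim0$.

\begin{lemma}\label{lem:view}
Let $y$ be a profile that is a function of $\Theta$ and takes breakpoint values. Then for every $k$,
\begin{equation}\label{eq:view}
H(\mathcal V_k\mid X^y,\Theta)\lesssim\big\langle(s_k-y)^+\big\rangle .
\end{equation}
\end{lemma}
{\it Proof.} We have $|r_k-\lambda(1-s_k)|\le1$. So the quantized variables in Lemma \ref{lem:key} determine $(X^{b_k},\hat Y_k^{s_k})$ up to $O(1)$ bits per slot. Fano's inequality and Lemma \ref{lem:key} give
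\begin{align}
I(W;Y_k\mid\mathcal G)&=I(W_k,X^0;Y_k\mid\mathcal G)+I(X;Y_k\mid W_k,X^0,\mathcal G)\nonumber\\
&\gtrsim H(W_k)+H(X^{b_k},\hat Y_k^{s_k}\mid W_k,X^0,r_k)+\langle1-s_k\rangle\nonumber\\
&\ge H(\mathcal V_k\mid\Theta)+\langle1-s_k\rangle.\label{eq:low}
\end{align}
Let $z=\min(y,s_k)$ and $\mathcal B=(X^{\min(y,b_k)},\hat Y_k^z)$. Given $\mathcal B,\Theta,\mathcal G$, the term $\sqrt P\,\hat Y_k(t)$ is known to within $\sqrt{P^{1-z(t)}}$. The term $\sqrt{P^{1-\beta}}\tilde G_k(t)X(t)$ is known to within the same order, because $\beta+\min(y,b_k)\ge z$. Since Gaussians maximize entropy,
\begin{equation}\label{eq:up}
I(W;Y_k\mid\mathcal G)\lesssim H(\mathcal B\mid\Theta)+\langle1-z\rangle .
\end{equation}
As $\mathcal B$ is a function of $(\mathcal V_k,\Theta)$, \eqref{eq:low} and \eqref{eq:up} give $H(\mathcal V_k\mid\mathcal B,\Theta)\lesssim\langle s_k-z\rangle$. By (F1), $\mathcal B$ is also a function of $(X^y,\Theta)$, and \eqref{eq:view} follows. \hfill$\square$

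\subsection{Some Insights for the Two Antenna BC}
Let $M=2$ and $\beta=1/2$. Suppose that in every slot two receivers have $b_k=1/2$ and the other $K-2$ have $b_k=0$. Only the first two can use the lower half of the levels, which therefore carries at most one DoF.

The upper half offers the receivers $K/2$ DoF of signal space in total. A unit of information sent there costs each of the first two receivers one unit. It costs the others half a unit on average, since any two of them can reconstruct it. So the upper half carries at most
\[
\frac{K/2}{2+(K-2)/2}=\frac K{K+2}
\]
DoF, and the total is at most $2-2/(K+2)$. For even $K\ge4$, the scheme of Section \ref{sec:ach} achieves $2-2/K$. Signal space partitioning achieves $3/2$.

In general the floors vary with the slot, the receiver and the codeword, and information may be repeated across slots. We handle this by ordering the pieces of the input according to their cost.

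\subsection{Equivalent Bounds}
For integers $0\le\nu\le n$ define the costs
\begin{align}
w_\BC(\nu,n)&=\begin{cases}\nu+(n-\nu)/M,&n-\nu\ge M,\\ \max(\nu,1),&n-\nu<M,\end{cases}\\
w_\XN(\nu,n)&=\Big(1-\frac1M\Big)\max(\nu,1)+\frac1M\max(n,1).
\end{align}
For $b\in[0,1-\beta]^K$ and real $x$, put $\nu(x)=|\{k:b_k>x\}|$ and $n(x)=\nu(x-\beta)$.

\begin{lemma}\label{lem:outer}
For either network, with its own cost $w$,
\begin{equation}\label{eq:outer}
D\le\sup_{b\in[0,1-\beta]^K}\int_0^1\phi(x)\,dx,\qquad\text{where }\ \phi(x)=\frac{n(x)}{w(\nu(x),n(x))}.
\end{equation}
\end{lemma}
{\it Proof.} Fix a value of $\Theta$. The vector $(b_k(t))_k$ defines $\nu(t,x)$, $n(t,x)$ and a cost $w(t,x)\ge1$. As $x$ grows, each receiver first stops being counted in $\nu$ and later stops being counted in $n$. Neither step increases $w_\BC$ or $w_\XN$, so $w(t,x)$ is nonincreasing in $x$.

A \emph{cell} is a slot $t$ together with an interval $[x,x')$ between consecutive breakpoints on which $w>1$. Number the cells in order of decreasing cost $w_i$, breaking ties so that the cells of each slot appear from the top down. For cell $i$ put $\xi_i=X^{x'}(t)$, and let $\xi$ be the list of all the $\xi_i$.

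For $0<u<1$, let $y_u(t)$ be the least $x\ge0$ with $w(t,x)<1/u$. It is a breakpoint. Given $\Theta$, knowing $X^{y_u}$ is the same as knowing the $\xi_i$ with $w_i\ge1/u$, and these form an initial segment of the list.

We will find nonnegative $f_i$ and $f_\infty$, depending on $\Theta$, such that
\begin{align}
\E\Big[f_\infty+\sum_if_i\Big]&\gtrsim H(W),\label{eq:mass}\\
\sum_kH(\mathcal V_k\mid X^{y_u},\Theta)&\ge\E\Big[f_\infty+\sum_{i:\,w_i<1/u}w_if_i\Big]\quad\text{for all }0<u<1.\label{eq:cover}
\end{align}
These suffice. Integrate \eqref{eq:cover} over $u$. Cell $i$ appears when $u<1/w_i$, so the right side integrates to the left side of \eqref{eq:mass}. By Lemma \ref{lem:view},
\[
H(W)\lesssim\int_0^1\sum_k\big\langle(s_k-y_u)^+\big\rangle\,du
=\frac1T\sum_t\E\int_0^1\frac{n(t,x)}{w(t,x)}\,dx,
\]
where we used that $x\ge y_u(t)$ exactly when $u<1/w(t,x)$. This proves \eqref{eq:outer}.

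In the two constructions below, all entropies are conditioned on the fixed value of $\Theta$.

\medskip\noindent{\bf The BC.} Put $f_i=H(\xi_i\mid\xi_{<i})$ and $f_\infty=H(W\mid\xi)$. They sum to $H(W)$, conditioned on the value of $\Theta$. Averaging over $\Theta$ gives \eqref{eq:mass}.

For the cell $i=(t,[x,x'))$ define
\[
\zeta_{ki}=\begin{cases}\xi_i,&x'\le b_k(t),\\ \hat Y_k^{x'}(t),&b_k(t)<x'\le s_k(t),\\ 0,&\text{otherwise.}\end{cases}
\]
This is a function of $\mathcal V_k$. By (F1) it is also a function of $\xi_i$. Hence
\begin{equation}\label{eq:rec}
H(\mathcal V_k\mid\xi_{<i})\ge H(\zeta_{ki}\mid\xi_{<i})+H(\mathcal V_k\mid\xi_{\le i}).
\end{equation}
There are $\nu$ receivers in the first case and $n-\nu$ in the second. Each of the former has $H(\zeta_{ki}\mid\xi_{<i})=f_i$. By (F2), these entropies sum to at least $f_i$ over any $M$ of the latter. If $n-\nu\ge M$, averaging over the $M$-subsets shows that the latter contribute at least $(n-\nu)f_i/M$ in total. So in all cases
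\[
\sum_kH(\zeta_{ki}\mid\xi_{<i})\ge w_if_i .
\]
Sum \eqref{eq:rec} over $k$ and over the cells with $w_i<1/u$. The $\mathcal V_k$ together contain $W$, so $\sum_kH(\mathcal V_k\mid\xi)\ge f_\infty$. This gives \eqref{eq:cover}.

\medskip\noindent{\bf The X network.} Let $W^m$ denote the messages of transmitter $m$. Let $H_m$ denote entropy conditioned also on the messages of all other transmitters. Put
\[
f_{im}=H_m(\xi_i\mid\xi_{<i}),\qquad f_{\infty m}=H_m(W^m\mid\xi),
\]
and let $f_i$ and $f_\infty$ be their sums over $m$. For each $m$ these terms add up to $H_m(W^m)$. The messages are independent before conditioning on $\Theta$, so the average of $H_m(W^m)$ over $\Theta$ is at least the unconditional entropy of $W^m$ minus that of $\Theta$. This gives \eqref{eq:mass}.

Write $y=y_u$ and fix $m_0$. Expand $H(\mathcal V_k\mid X^y)$ by the chain rule, revealing first the pairs $(W_{km},X_m^{b_k})$ with $m\ne m_0$, and condition each term on the other transmitters' messages. By (F3), in the last term $\mathcal V_k$ determines $(W_{km_0},X_{m_0}^{s_k})$. Averaging over $m_0$ yields
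\begin{equation}\label{eq:split}
H(\mathcal V_k\mid X^y)\ge\sum_m\Big[\Big(1-\frac1M\Big)H_m(W_{km},X_m^{b_k}\mid X^y)+\frac1MH_m(W_{km},X_m^{s_k}\mid X^y)\Big].
\end{equation}

Let $(z_k)_k$ be either $(b_k)_k$ or $(s_k)_k$. Put $\mathcal U_k=(W_{km},X_m^{z_k})$ and, for $k\ge2$, $z_k'=\min(z_k,\max_{l<k}z_l)$. Both $\mathcal U_k$ and $\mathcal U_{<k}$ determine $X_m^{z_k'}$. Therefore
\[
H_m(\mathcal U_k\mid X^y)\ge H_m(\mathcal U_k\mid\mathcal U_{<k},X^y)+H_m(X_m^{z_k'}\mid X^y),
\]
and summing over $k$ gives
\[
\sum_kH_m(\mathcal U_k\mid X^y)\ge H_m(W^m\mid X^y)+\sum_{k\ge2}H_m(X_m^{z'_k}\mid X^y).
\]
The first term on the right equals $f_{\infty m}+\sum_{i:\,w_i<1/u}f_{im}$. By the chain rule, $H_m(X_m^{z_k'}\mid X^y)$ is at least the sum of $f_{im}$ over the cells with $w_i<1/u$ that lie above $z_k'$. A cell that lies above $j$ of the $z_k$ lies above $(j-1)^+$ of the $z_k'$. So $f_{im}$ is counted $\max(j,1)$ times in total. Here $j=\nu$ for $z=b$ and $j=n$ for $z=s$. Substituting into \eqref{eq:split} gives \eqref{eq:cover}. \hfill$\square$

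\subsection{Proof of the Outer Bounds}
Fix $b$ and let $\rho(x)=\max(n(x),1)/\max(\nu(x),1)$. For the X network, $\phi\le\psi(\rho)$. For the BC,
\begin{equation}\label{eq:phiBC}
\phi=\begin{cases}\min(n,M),&\nu=0,\\ \rho,&\nu\ge1,\ n-\nu<M,\\ \psi(\rho),&\nu\ge1,\ n-\nu\ge M.\end{cases}
\end{equation}
In the middle case $\rho\le M$. So $\phi\le\min(\rho,M)$ for both networks.

For $x\in[0,\beta)$, the \emph{chain} of $x$ is the list of those depths $x,x+\beta,x+2\beta,\dots$ that are less than $1$. The chains partition $[0,1)$. We have $n(x)=K$ at the first depth and $\nu=0$ at the last, while $n$ at each later depth equals $\nu$ at the preceding one. Hence
\begin{equation}\label{eq:prod}
\text{the product of the values of $\rho$ along any chain is }K .
\end{equation}

\begin{enumerate}
\item {\bf Theorem \ref{thm:uniform}.} Concavity of the logarithm gives $\min(\rho,M)\le1+(M-1)\log_M\rho$ for $\rho\ge1$. By \eqref{eq:prod}, $\int_0^1\log_M\rho(x)\,dx=\beta\log_MK$. So $D_\BC\le1+(M-1)\beta\log_MK$, and also $D_\BC\le M$.

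\item {\bf Theorem \ref{thm:sharp}(a).} Note that $M-\psi(\rho)=M(M-1)/(\rho+M-1)$. If $\rho_1,\dots,\rho_l\ge1$ have product at most $R$, then uniformly as $R\to\infty$,
\begin{equation}\label{eq:amgm}
\sum_{i=1}^l\frac1{\rho_i+M-1}\ge(l-o(1))R^{-1/l}.
\end{equation}
Indeed, if some $\rho_i\le R^{1/l}/(2l)$, that term alone suffices. Otherwise all the $\rho_i$ are large, and the AM--GM inequality applies.

The chains with $x\in[0,\theta)$ have exactly $L$ elements, and $M-\phi\ge0$ on all other chains. For the X network, \eqref{eq:prod} and \eqref{eq:amgm} with $l=L$ and $R=K$ give the left side of \eqref{eq:aX}.

For the BC, consider one such chain. If $n<M$ at its last depth, then $M-\phi\ge1$ there. Otherwise $\nu\ge M$ at the other $L-1$ depths, and their ratios have product at most $K/M$. If $n-\nu<M$ at one of these depths, then $\phi\le2-1/M$ there, so $M-\phi\ge1/M$. In these two cases the chain loses a constant, which is more than we need for large $K$. In the remaining case $\phi=\psi(\rho)$ at all $L-1$ depths, and \eqref{eq:amgm} applies with $l=L-1$ and $R=K/M$. Integrating over $x\in[0,\theta)$ gives the left side of \eqref{eq:aBC}.

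\item {\bf Theorem \ref{thm:sharp}(b).} Choose $\eta>0$ with $(\lfloor\kappa\rfloor+1)(1-\eta)>\kappa$. For large $M$, \eqref{eq:prod} allows at most $\lfloor\kappa\rfloor$ depths of a chain to have $\rho\ge M^{1-\eta}$. So $\phi$ sums to at most $\lfloor\kappa\rfloor M+\lceil1/\beta\rceil M^{1-\eta}$ along each chain. Hence $D_\BC\le\lfloor\kappa\rfloor\beta M+o(M)$.

\item {\bf Theorem \ref{thm:sharp}(c).} Let $\chi(\rho)=\psi(\rho)-1=(M-1)(\rho-1)/(\rho+M-1)$. A direct calculation gives
\[
\chi(\rho\rho')-\chi(\rho)-\chi(\rho')=
\frac{(M-1)(\rho-1)(\rho'-1)\big((M-1)^2-\rho\rho'\big)}{(\rho\rho'+M-1)(\rho+M-1)(\rho'+M-1)}.
\]
So if $K\le(M-1)^2$, the values of $\chi(\rho)$ along a chain sum to at most $\chi(K)$. The same holds for $K=2$, because then only one ratio in a chain differs from $1$. Hence $D_\XN\le1+\beta\chi(K)$.
\end{enumerate}

\section{Proof of Theorems \ref{thm:uniform} and \ref{thm:sharp}: Achievability}\label{sec:ach}

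\subsection{A Useful Lemma}
\begin{lemma}\label{lem:inner}
Let $g_1,\dots,g_{J-1}\ge M$ and $g_J\ge2$ be integers with $g_1\cdots g_J\le K$. Let $\beta_1,\dots,\beta_J\in(0,\beta]$ have sum at most $1$. Then
\begin{equation}\label{eq:inner}
D_\XN\ge1+\sum_{\ell<J}\beta_\ell(M-1)\Big(1-\frac M{g_\ell}\Big)+\beta_J\big(\psi(g_J)-1\big).
\end{equation}
If $g_J=M$, then $D_\BC$ satisfies the same bound with $\psi(g_J)$ replaced by $M$.
\end{lemma}

{\it Proof.} Fix a small $\epsilon>0$ and a positive integer $F$. We let first $T\to\infty$, then $P\to\infty$, and finally $F\to\infty$ and $\epsilon\to0$. In this proof $o(1)$ refers to the first two limits, and implied constants may depend on $F$.

\medskip\noindent{\bf Groups and layers.} Label $g_1\cdots g_J$ of the receivers by the words in $[g_1]\times\dots\times[g_J]$. A \emph{group of order} $\ell$ is the set of receivers with a given prefix of length $\ell$. Label the time slots periodically by the same words. A slot \emph{belongs} to each group whose prefix agrees with its label.

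Put $\beta_0=1-\sum_{\ell\ge1}\beta_\ell$, $\tau_\ell=\sum_{i<\ell}\beta_i$ and $Q_\ell=\lfloor P^{(\beta_\ell-\epsilon)/2}\rfloor$. Layer $0$ is omitted if $\beta_0=0$. We send
\begin{equation}
X(t)=\sum_{\ell=0}^J\frac{\sqrt{P^{-\tau_\ell}}}{(J+1)K^FQ_\ell}\,U_\ell(t),
\end{equation}
where $U_\ell(t)\in\mathbb Z^M$ and $\|U_\ell(t)\|\le K^FQ_\ell$. This meets the power constraint.

Suppose receiver $k$ has recovered $U_0(t),\dots,U_{\ell-1}(t)$. It knows $G_k(t)$, so it can subtract these layers exactly. After rescaling it has
\begin{equation}\label{eq:obs}
\tilde Y_k(t)=G_k(t)U_\ell(t)+O(P^{-\epsilon/2})\big(1+|Z_k(t)|\big).
\end{equation}
The last term contains the lower layers and the noise. Let $\bar G_k(t)$ be $\hat G_k(t)$ quantized with step $\sqrt{P^{-\beta}}$. For $\ell\ge1$ we have $\beta_\ell\le\beta$, so \eqref{eq:obs} remains true with $\hat G_k(t)$ or $\bar G_k(t)$ in place of $G_k(t)$.

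In layer $0$, antenna $1$ sends a fresh uniform symbol from $\{0,\dots,Q_0-1\}$ in every slot, and the other antennas send zero. By \eqref{eq:obs}, every receiver recovers it with probability $1-o(1)$.

\medskip\noindent{\bf Encoding of layer $\ell\ge1$.} This layer is run separately for each group $S$ of order $\ell-1$, on the slots that belong to $S$. Its aim is that in each such slot, the group of order $\ell$ to which the slot belongs recovers $U_\ell(t)$. We drop the index $\ell$, and write $S_1,\dots,S_g$ for the subgroups of $S$ of order $\ell$.

Put $\sigma=(M-1)/g$. Divide the slots of $S$ into consecutive phases $p=0,\dots,F$, with lengths $T_p$ proportional to $\sigma^p$. In the bottom layer $\ell=J$, use only the phases $p=0,1$. In phase $0$, each antenna sends a fresh uniform symbol from $\{0,\dots,Q-1\}$ in every slot.

The \emph{$i$-type} of a slot $t$ is the list $(\bar G_k(t))_{k\in S\setminus S_i}$. In each phase $p$ except the last, every slot that belongs to $S_i$ issues $M-1$ requests on behalf of $S_i$. For each $i\in[g]$, a slot $t$ of phase $p+1$ serves the oldest unserved phase $p$ request of $S_i$ whose issuing slot has the same $i$-type as $t$, if there is one. Call that issuing slot $t_i$. The antennas send
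\begin{equation}
U(t)=\sum_iU(t_i).
\end{equation}
Each antenna only adds its own earlier symbols, and the rule is causal. The entries of $U$ are at most $g^FQ$.

For fixed $P$ there are finitely many $i$-types. Consider one of probability $\pi$. By the law of large numbers, it has $(M-1)(T_p/g)\pi(1+o(1))$ requests, and $T_{p+1}\pi(1+o(1))$ slots available to serve them. These numbers agree because $T_{p+1}=\sigma T_p$. So, outside the last phase, all but a fraction $o(1)$ of the slots have all their requests served.

\medskip\noindent{\bf Decoding.} Let $k\in S_i$, and let $t^*$ be a slot of $S_i$ whose $M-1$ requests were all served. Let $t$ be one of the serving slots, so that $t_i=t^*$. For $j\ne i$ the receiver $k$ lies outside $S_j$, and therefore $\bar G_k(t_j)=\bar G_k(t)$. Suppose \eqref{eq:obs} is available to $k$ in all the slots involved, and that $|Z_k|\le P^{\epsilon/8}$ in each of them. Then
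\begin{equation}
\tilde Y_k(t)-\sum_{j\ne i}\tilde Y_k(t_j)=\hat G_k(t)U(t^*)+O(P^{-3\epsilon/8}).
\end{equation}
Together with $\tilde Y_k(t^*)$, this gives $M$ equations for $U(t^*)$.

The choice of the serving slots depends only on the estimates of receivers outside $S_i$. So the $M$ coefficient rows are independent copies of $\hat G_k$. Their matrix has an inverse of norm at most $P^{\epsilon/8}$ with probability $1-o(1)$. In that case, solving the equations and rounding recovers $U(t^*)$ exactly.

\medskip\noindent{\bf Errors.} Consider the pairs $(k,t)$ for which $t$ belongs to the group of order $\ell-1$ that contains $k$. Let $\eta_\ell T$ be the expected number of these pairs for which $k$ fails to recover some layer above $\ell$ in slot $t$. Then $\eta_1=o(1)$.

Within a layer, a given slot enters at most $M$ of the decodings made by a given receiver. It enters at most once as a serving slot, and also either once as $t^*$ or at most $M-1$ times as some $t_j$. For $\ell<J$ we have $\sigma_\ell<1$, and the last phase is a fraction at most $\sigma_\ell^F$ of the slots. Hence
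\[
\eta_{\ell+1}\le(M+1)\eta_\ell+K\sigma_\ell^F+o(1),\qquad\ell<J .
\]
So all the $\eta_\ell$ tend to zero in our order of limits. By the same count, so does the expected fraction of fresh symbols that are decoded wrongly. This includes layer $J$, whose last phase carries no fresh symbols.

\medskip\noindent{\bf Rates.} Assign each fresh symbol to one receiver that is meant to recover it. Regard the whole block as one use of a memoryless channel, with an independent random outer code for each message. The symbols are independent and uniform. By Fano's inequality, a symbol with error probability $p_e$ contributes at least $(1-p_e)\log Q_\ell-1$ bits to the achievable rate.

Layer $0$ therefore carries $\beta_0$ DoF. In a layer $1\le\ell<J$, phase $0$ is a fraction at least $1-\sigma_\ell$ of the slots, so the layer carries at least
\[
\beta_\ell M(1-\sigma_\ell)=\beta_\ell+\beta_\ell(M-1)(1-M/g_\ell)
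\]
DoF. Layer $J$ carries $\beta_JM/(1+\sigma_J)=\beta_J\psi(g_J)$ DoF. The sum is \eqref{eq:inner}.

For the BC with $g_J=M$, replace layer $J$ by zero forcing. Let $\hat G_S$ be the matrix of estimates of the $M$ receivers in the group $S$ of order $J-1$ to which the slot belongs. Let $v$ be a vector of $M$ fresh symbols. Send $U_J=P^{-\epsilon/8}\hat G_S^{-1}v$ if $\|\hat G_S^{-1}\|\le P^{\epsilon/8}$, and send zero otherwise. This vector is not integral, but no receiver needs to recover it. By \eqref{eq:obs}, each $k\in S$ that has removed the upper layers recovers its own entry of $v$ with probability $1-o(1)$. So this layer carries $\beta_JM$ DoF. \hfill$\square$

\subsection{Proof of the Inner Bounds}
We choose the parameters in Lemma \ref{lem:inner}.
\begin{enumerate}
\item {\bf Theorem \ref{thm:uniform}.} Let $\kappa=\log_MK\ge1$ and $J=\lfloor(\kappa+1)/2\rfloor$, so that $J\ge\kappa/3$. Take $g_J=M$ and $g_\ell=2M$ for $\ell<J$. Their product is at most $M^{2J-1}\le K$. Take $\beta_\ell=\min(\beta,1/J)$, so that $\sum_{\ell\ge1}\beta_\ell\ge\beta^*/3$. In \eqref{eq:inner}, the coefficient of $\beta_\ell$ is $(M-1)/2$ for $\ell<J$, and it is $(M-1)^2/(2M-1)\ge(M-1)/3$ for $\ell=J$. Hence $D_\XN\ge1+(M-1)\beta^*/9$.

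\item {\bf Theorem \ref{thm:sharp}(a).} For the X network take $J=L$, $\beta_\ell=1/L$ and $g_\ell=g=\lfloor K^{1/L}\rfloor$. Since $\psi(g)\ge M-M(M-1)/g$, we get $M-D_\XN\le M(M-1)/g$.

For the BC take $J=L$, $\beta_J=\beta$ and $g_J=M$. For $\ell<J$ take $\beta_\ell=(1-\beta)/(L-1)\le\beta$ and $g_\ell=g=\lfloor(K/M)^{1/(L-1)}\rfloor$. Then $M-D_\BC\le(1-\beta)M(M-1)/g$.

\item {\bf Theorem \ref{thm:sharp}(b).} Take $J=\lfloor\kappa\rfloor$, $\beta_\ell=\min(\beta,1/J)$ and $g_\ell=\lfloor K^{1/J}\rfloor$. Since $\kappa>J$, we have $g_\ell/M\to\infty$. Hence $D_\XN\ge(1-o(1))M\min(1,J\beta)$.

\item {\bf Theorem \ref{thm:sharp}(c).} Take $J=1$, $\beta_1=\beta$ and $g_1=K$.
\end{enumerate}

\begin{remark}
The X network scheme works unchanged if each receiver is replaced by a set of users, all of whom decode. In a cellular downlink, let each such set contain one user from every cell, and assign each symbol to the user in the cell of the antenna that sends it. Then, for every $\beta>0$, a fixed collection of non-cooperating base stations with $M$ antennas in total approaches $M$ DoF as the number of users per cell grows.
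\end{remark}

\section{Conclusion}
With more users than antennas, the DoF of the MISO BC and of the X network under partial CSIT are governed by $\beta\log_MK$. Alignment gains that vanish under finite precision CSIT return in full for any $\beta>0$ once there are enough users, and the converse shows how many are needed. The exact DoF at finite $K$ remain open for the BC with $K>M$, and for the X network outside Theorem \ref{thm:sharp}(c). The constants in Theorem \ref{thm:sharp}(a) also remain open for general $\beta$. Our scheme relies on time-varying estimates and on delays that grow with $P$, and we have not tried to reduce these delays.

\appendix
\section{Proof of Lemma \ref{lem:key}}\label{app:key}
Constants $c_i$ depend only on $M,\Delta,f_{\max}$. Write $V=(A,C)$, and let $V'$ be an independent copy of $V$. For $\delta=(\delta_A,\delta_C)\in\mathbb R\times\mathbb R^M$ put
\[
p_t(\delta)=\E\exp\Big(-\tfrac12\big(Z(t)+\delta_A+\tilde G(t)\delta_C\big)^2\Big).
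\]
Write out the Gaussian likelihood ratio, and apply Jensen's inequality to the average over $(\tilde G,Z)$ for fixed $V$. This gives
\begin{equation}\label{eq:jensen}
I(V;Y\mid\tilde G)\ge-\E_V\log\E_{V'}\prod_tp_t\big(V(t)-V'(t)\big)-\frac T2\log e .
\end{equation}

\subsection{Bounding the Probability of Image Alignment}
Let $r\ge0$ be the least integer with $\|\delta_C\|\le2^r$, and put $h=\delta_A+\tilde G(t)\delta_C$. Averaging over $Z(t)$ gives $p_t(\delta)\le\E e^{-h^2/4}$. Also
\[
\frac{h^2}4\ge\frac{h^2}8+|h|-2,\qquad|h|\ge2^{-r}|h|\ge2^{-r}|\delta_A|-M\Delta .
\]
If $r\ge1$, some entry of $\delta_C$ exceeds $2^{r-1}$ in magnitude. Integrating first over the corresponding entry of $\tilde G(t)$ gives $\E e^{-h^2/8}\le c_22^{-r}$. For $r=0$ this bound is trivial. Since $2^{-r}\|\delta_C\|\le1$, we obtain
\[
p_t(\delta)\le c_32^{-r}\exp(-2^{-r}\|\delta\|).
\]
For $\delta=V(t)-V'(t)$ we have $r\le r_0$. Rounding changes the exponent by at most $1$, so
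\begin{equation}\label{eq:kernel}
p_t\big(V(t)-V'(t)\big)\le c_4\sum_{r=0}^{r_0}2^{-r}\exp\Big(-\big\|\lfloor2^{-r}V(t)\rfloor-\lfloor2^{-r}V'(t)\rfloor\big\|\Big).
\end{equation}

\subsection{Combining the Bounds to Complete the Proof}
Let $c_5=\sum_{v\in\mathbb Z^{M+1}}e^{-\|v\|}$. For each sequence $r\in\{0,\dots,r_0\}^T$,
\[
q_r(z)=c_5^{-T}\,\E_{V'}\prod_t\exp\Big(-\big\|z(t)-\lfloor2^{-r(t)}V'(t)\rfloor\big\|\Big)
\]
is a probability distribution on $z\in\mathbb Z^{(M+1)T}$. Multiply \eqref{eq:kernel} over $t$, expand the product, and average over $V'$. There are $(r_0+1)^T$ terms, so
\[
\E_{V'}\prod_tp_t\big(V(t)-V'(t)\big)\le\big(c_4c_5(r_0+1)\big)^T\max_r\,2^{-\sum_tr(t)}\,q_r\big(\lfloor2^{-r}V\rfloor\big).
\]
Let $r=r(V)$ be a maximizer. By \eqref{eq:jensen},
\[
I(V;Y\mid\tilde G)\ge\sum_t\E\,r(t)-\E\log q_r\big(\lfloor2^{-r}V\rfloor\big)-cT\log(r_0+2).
\]
Nonnegativity of relative entropy, applied conditionally on $r$, gives
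\[
-\E\log q_r(\lfloor2^{-r}V\rfloor)\ge H(\lfloor2^{-r}V\rfloor\mid r).
\]
This proves the lemma. \hfill$\square$

\end{document}
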